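# A superposition principle and the uniqueness threshold for nonlinear rough Fokker–Planck equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every probability solution of a linear rough Fokker–Planck equation is the marginal flow of a weak solution of the associated rough SDE. The drift and the possibly degenerate diffusion need only be bounded and measurable, and the rough vector field $C^{1,1}$. As a consequence, the nonlinear equation of Bugini, Friz and Stannat is well posed under their existence assumptions alone. Their side conditions on the solution can also be dropped when the Hölder exponent of the driver exceeds $\alpha_*=(28-8\sqrt6)/25\approx0.3362$. This threshold is sharp: for $1/3<\alpha<\alpha_*$, uniqueness can fail even with smooth coefficients.

## 1. Introduction and results

Let $\mathbf W=(W,\mathbb W)$ be a weakly geometric $\alpha$-Hölder rough path in $\mathbb R^n$, with $\alpha\in(1/3,1/2]$. With $a=\sigma\sigma^\top$, consider on $\mathbb R^d$ the equation

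$$d\mu_t=\Big(\tfrac12\partial_{ij}^2\big(a^{ij}(t,\cdot,\mu_t)\mu_t\big)-\partial_i\big(b^i(t,\cdot,\mu_t)\mu_t\big)\Big)dt-\partial_i\big(f^i(t,\cdot,\mu_t)\mu_t\big)\,d\mathbf W_t. \tag{1}$$

### 1.1 Previous results

The best result on (1) known to us is that of Bugini, Friz and Stannat [BFS, Theorem 4.3]. It follows work on the linear equation [DFS] and on coefficients $f$ that are linear in $\mu$ [CN].

Existence is proved in [BFS] under their Assumptions 4.4. These ask, roughly, that $b,\sigma$ be bounded and Lipschitz and that $f$ have two bounded Lipschitz derivatives in $(x,\mu)$. Uniqueness is proved by duality and needs two further ingredients.

* **More regularity** (their Assumptions 4.8). In the variable $x$, they require $b,\sigma\in C_b^3$, $f\in C_b^5$ and $f',\partial_\mu f\in C_b^4$.
* **Side conditions on the solution.** Condition 1 is $\alpha$-Hölder continuity in the Wasserstein distance $\mathcal W_1$. Condition 2 is that $f(t,\cdot,\mu_t)$ be a controlled vector field of class $C_b^5$.

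When $f=0$, such extra regularity is avoided by the superposition principle of Figalli and Trevisan [Fi, Tr]. For Brownian common noise, Lacker, Shkolnikov and Zhang [LSZ] proved a superposition principle that extends the well-posedness theory of [CG]. It concerns adapted solutions and does not apply to a fixed driver.

For a fixed rough driver, rough SDEs and their McKean–Vlasov versions were solved in [FHL21, FHL25]. Huber [Hu] treats the rough martingale problem and the Yamada–Watanabe theorem, and [GLN] treats first-order equations with irregular drift. We know of no earlier superposition principle for rough Fokker–Planck equations.

### 1.2 Definitions

We rescale the time interval to $[0,1]$. Throughout, $s\le t$ and $h=t-s$, so that $h^{1+\alpha}\le h^{3\alpha}\le h\le h^{2\alpha}$. For a path $g$ we write $g_{s,t}=g_t-g_s$. For a two-parameter function $G$ we write $\delta G_{s,u,t}=G_{s,t}-G_{s,u}-G_{u,t}$.

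As in [BFS], $C_b^k$ means $W^{k,\infty}$. Its norm is $\|\varphi\|_k=\sum_{j\le k}|D^j\varphi|_\infty$.

First let the coefficients be independent of $\mu$. The field $f_t(x)$ acts linearly on $\mathbb R^n$, and $f'_t(x)$ acts linearly on $\mathbb R^n\otimes\mathbb R^n$. For a map $A$ on $\mathbb R^n\otimes\mathbb R^n$, we write $Av$ for $w\mapsto A(v\otimes w)$.

We call $(f,f')$ **controlled** if $\sup_t(\|f_t\|_2+\|f'_t\|_1)<\infty$ and

$$\|f_{s,t}\|_1+\|f'_{s,t}\|_0\lesssim h^\alpha,\qquad \|f^\#_{s,t}\|_0\lesssim h^{2\alpha},\qquad\text{where } f^\#_{s,t}=f_{s,t}-f'_sW_{s,t}. \tag{2}$$

This is the class $\mathscr D_W^{2\alpha}C_b^2$ of [BFS]. Put

$$F_t(v\otimes w)=(Df_t[f_tv])w+f'_t(v\otimes w),\qquad L_t\varphi=\tfrac12a_t:D^2\varphi+b_t\cdot\nabla\varphi,$$

$$(\Gamma_t\varphi)v=\nabla\varphi\cdot f_tv,\qquad (\Gamma_t^{(2)}\varphi)(v\otimes w)=D^2\varphi[f_tv,f_tw]+\nabla\varphi\cdot F_t(v\otimes w).$$

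For a weakly continuous curve $\mu$ of probability measures, set

$$\mu^\natural_{s,t}(\varphi)=\langle\mu_{s,t},\varphi\rangle-\int_s^t\langle\mu_r,L_r\varphi\rangle dr-\langle\mu_s,\Gamma_s\varphi\rangle W_{s,t}-\langle\mu_s,\Gamma_s^{(2)}\varphi\rangle\mathbb W_{s,t}.$$

We call $\mu$ a **solution** if, for some constant $K$,

$$|\mu^\natural_{s,t}(\varphi)|\le Kh^{3\alpha}\|\varphi\|_3\qquad\text{for all }\varphi\in C_b^3. \tag{3}$$

A **weak solution of the rough SDE** is a continuous adapted process $X$, on a stochastic basis carrying a Brownian motion $B$, such that

$$J_{s,t}=X_{s,t}-\int_s^tb_r(X_r)dr-\int_s^t\sigma_r(X_r)dB_r-f_s(X_s)W_{s,t}-F_s(X_s)\mathbb W_{s,t}$$

satisfies, for every $q\ge2$ and with deterministic constants,

$$(\mathbb E_s|J_{s,t}|^q)^{1/q}\le C_qh^{2\alpha},\qquad |\mathbb E_sJ_{s,t}|\le Ch^{3\alpha}. \tag{4}$$

In the nonlinear case, a curve $\mu$ in $\mathcal P_2(\mathbb R^d)$ determines *frozen coefficients* $b^\mu_t=b(t,\cdot,\mu_t)$, $\sigma^\mu_t=\sigma(t,\cdot,\mu_t)$, $f^\mu_t=f(t,\cdot,\mu_t)$ and

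$$(f^\mu)'_t(x)=f'(t,x,\mu_t)+\int\partial_\mu f(t,x,\mu_t)(v)\,f(t,v,\mu_t)\,\mu_t(dv).$$

A **solution of (1)** is a weakly continuous curve in $\mathcal P_2$ satisfying (3) for its frozen coefficients. We do not assume that the frozen field is controlled. Every solution in the sense of [BFS, Definition 4.1] is a solution in this sense, by [BFS, Proposition 4.2].

A weak solution of the McKean–Vlasov rough SDE is defined by (4), with the coefficients frozen along $\mu_t=\operatorname{Law}(X_t)$.

### 1.3 New results

**Theorem 1 (superposition).** *Let $b,\sigma$ be bounded and Borel, and let $(f,f')$ be controlled. A curve $\mu$ solves the linear equation if and only if $\mu_t=\operatorname{Law}(X_t)$ for all $t$, for some weak solution $X$ of the rough SDE.*

*The same holds on any compact subinterval of $[0,1]$. The constants in (4) can be chosen to depend only on $q$, $\alpha$, the dimensions, and the bounds on $\mathbf W$ and the coefficients.*

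For the nonlinear equation we use the following hypothesis.

**(H)** The coefficients $b,\sigma$ are bounded and Borel. The field $f$ is differentiable in $x$ and continuously L-differentiable in $\mu$. The functions $f$, $D_xf$, $f'$ and $\partial_\mu f(t,x,\mu)(v)$ are bounded, uniformly $\alpha$-Hölder in $t$, and uniformly Lipschitz in their other arguments, with $\mathcal W_1$ as the distance on measures. Finally,
$$|f(t,x,\mu)-f(s,x,\mu)-f'(s,x,\mu)W_{s,t}|\lesssim h^{2\alpha}.$$

Set $\alpha_*=(28-8\sqrt6)/25=0.33616\ldots$, the smaller root of $25\alpha^2-56\alpha+16$.

**Theorem 2.** *Assume (H). For a solution $\mu$ of (1), the following are equivalent:*

1. *$|\mu^\natural_{s,t}(\varphi)|\lesssim h^{3\alpha}\|\nabla\varphi\|_2$ for all $\varphi$ with $\nabla\varphi\in C_b^2$;*
2. *$(f^\mu,(f^\mu)')$ is controlled;*
3. *$\mu$ is the marginal flow of a weak solution of the McKean–Vlasov rough SDE.*

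*Call such a solution **regular**. Every solution is regular if $\alpha>\alpha_*$, or if $f,f'$ do not depend on the measure. For every $\alpha$, every solution with values in $\mathcal P_3$ is regular.*

The next hypothesis is the one under which the McKean–Vlasov rough SDE is known to be well posed; see [FHL25, Theorem 3.10], restated as [BFS, Theorem 3.6].

**(W)** For some $p\ge3$ and $\gamma\in(1/\alpha,3]$, the Lions lifts of $b,\sigma$ are bounded and Lipschitz along $\mathbb R^d\times L_p$, uniformly in time, and the lift of $(f,f')$ belongs to $\mathscr D_W^{2\alpha}C^\gamma_{b,\mathbb R^d\times L_p}$.

The existence assumptions [BFS, Assumptions 4.4] imply (W), by [BFS, Proposition 4.5]. They also imply (H), because a function with bounded Lions derivative is $\mathcal W_1$-Lipschitz. As in the proof of that proposition, we read these assumptions as including $\alpha$-Hölder continuity of $f'$ in time.

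**Theorem 3 (well-posedness).** *Assume (H) and (W); for example, assume only [BFS, Assumptions 4.4]. For each $\nu\in\mathcal P_2$, equation (1) has exactly one regular solution starting from $\nu$. It is the marginal flow of the McKean–Vlasov rough SDE, and it is a solution in the sense of [BFS, Definition 4.1].*

*If $\alpha>\alpha_*$, or if $f,f'$ do not depend on the measure, there is no other solution.*

For instance, take $b,\sigma$ bounded and Lipschitz, and $f=f(x)\in C_b^\gamma$ with $\gamma>1/\alpha$. Then uniqueness holds without any side condition. These are the usual uniqueness hypotheses for Itô equations and for rough differential equations taken separately.

**Theorem 4 (sharpness).** *Let $1/3<\alpha<\alpha_*$ and $d=n=2$. There are a weakly geometric $\alpha$-Hölder rough path and a field $f(x,\mu)$, bounded with all its derivatives, with the following property. Equation (1) with $b=\sigma=f'=0$ has two distinct solutions with the same initial value. Both are $\mathcal W_2$-continuous, satisfy [BFS, Definition 4.1], and satisfy Condition 1.*

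Thus Assumptions 4.8 and Condition 1 of [BFS] are never needed. Condition 2 can always be weakened from $C_b^5$ to $C_b^2$. It can be deleted for $\alpha>\alpha_*$ and cannot be deleted for $\alpha<\alpha_*$. We do not decide whether it can be deleted at $\alpha=\alpha_*$.

To prove Theorem 1 we build a Markov chain whose marginals follow $\mu$. At each step we correct its law using a small forward martingale increment and a small backward one. No flow or backward equation is used.

## 2. Three lemmas

In Sections 2 and 3 the hypotheses of Theorem 1 are in force.

Write $g^\varepsilon(x)=\mathbb Eg(x+\varepsilon G)$, with $G$ standard Gaussian, and use the same notation for the Gaussian convolution of a measure. For $\varepsilon\le1$,

$$\|g^\varepsilon\|_{k+j}\lesssim\varepsilon^{-j}\|g\|_k,\qquad \|g^\varepsilon-g\|_0\lesssim\varepsilon^k\|g\|_k\quad(k=1,2\text{ in the second bound}).$$

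Define the Davie step and its mollification by

$$\Psi^0_{s,t}=\mathrm{id}+f_sW_{s,t}+F_s\mathbb W_{s,t},\qquad \Psi_{s,t}=\mathrm{id}+f_s^\varepsilon W_{s,t}+F_s^\varepsilon\mathbb W_{s,t},\qquad\varepsilon=h^\alpha.$$

Since $f_s\in C_b^2$ and $F_s\in C_b^1$,

$$\|\Psi_{s,t}-\Psi^0_{s,t}\|_0\lesssim h^{3\alpha},\qquad\|\Psi_{s,t}-\mathrm{id}\|_2\lesssim h^\alpha,\qquad|D^3\Psi_{s,t}|_\infty\lesssim1. \tag{5}$$

The first lemma gains a full power of $h$ in front of the third derivative of the test function. Its proof adapts the bisection arguments of Davie [Da] and Bailleul [Ba].

**Lemma 5.** *Let $\mu$ be a solution, and put*
$$\mathcal L_{s,t}(\varphi)=\int_s^t\!\!\int\Big(b_r(y)\cdot\nabla\varphi(\Psi_{r,t}y)+\tfrac12a_r(y):D^2\varphi(\Psi_{r,t}y)\Big)\mu_r(dy)\,dr.$$
*Then*
$$|\langle\mu_t,\varphi\rangle-\langle\mu_s,\varphi\circ\Psi_{s,t}\rangle-\mathcal L_{s,t}(\varphi)|\lesssim h^{3\alpha}\|\varphi\|_2+h^{1+3\alpha}\|\varphi\|_3.$$

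*Proof.* By (5), the expression on the left differs by $O(h^{1+\alpha}\|\varphi\|_2)$ from
$$\mathcal E_{s,t}(\varphi)=\langle\mu_t,\varphi\rangle-\langle\mu_s,\varphi\circ\Psi_{s,t}\rangle-\int_s^t\langle\mu_r,L_r(\varphi\circ\Psi_{r,t})\rangle dr.$$
Taylor's formula, (3), (5) and $\operatorname{Sym}\mathbb W_{s,t}=\frac12W_{s,t}^{\otimes2}$ give the crude bound

$$|\mathcal E_{s,t}(\varphi)|\lesssim(1+K)h^{3\alpha}\|\varphi\|_3. \tag{6}$$

Let $s\le r\le u\le t$ and $y=\Psi^0_{r,u}(x)$. By Chen's relation and (2),
$$\Psi^0_{u,t}(y)-\Psi^0_{r,t}(x)=\big(f_u(y)-f_r(x)-F_r(x)W_{r,u}\big)W_{u,t}+\big(F_u(y)-F_r(x)\big)\mathbb W_{u,t}=O(h^{3\alpha}).$$
Hence $\Psi_{u,t}\circ\Psi_{r,u}$ and $\Psi_{r,t}$ differ uniformly by $O(h^{3\alpha})$. Both are within $O(h^\alpha)$ of the identity in $C_b^2$. So the function $g_r=\varphi\circ\Psi_{u,t}\circ\Psi_{r,u}-\varphi\circ\Psi_{r,t}$ satisfies
$$\|g_r\|_0\lesssim h^{3\alpha}\|\varphi\|_1,\qquad\|g_r\|_2\lesssim h^\alpha\|\varphi\|_2+h^{3\alpha}\|\varphi\|_3.$$
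It follows that

$$\begin{aligned}\mathcal E_{s,t}(\varphi)-\mathcal E_{u,t}(\varphi)-\mathcal E_{s,u}(\varphi\circ\Psi_{u,t})&=\langle\mu_s,g_s\rangle+\int_s^u\langle\mu_r,L_rg_r\rangle dr\\&=O\big(h^{3\alpha}\|\varphi\|_2+h^{1+3\alpha}\|\varphi\|_3\big).\end{aligned} \tag{7}$$

Apply (7) repeatedly at midpoints. A test function $\psi$ arising at depth $j$ is $\varphi$ composed with at most one map $\Psi$ from each of the scales $2^{-i}h$, $1\le i\le j$. For a step $\Psi$ of length $l$, (5) gives
$$\|g\circ\Psi\|_2\le(1+Cl^\alpha)\|g\|_2,\qquad\|g\circ\Psi\|_3\le(1+Cl^\alpha)\|g\|_3+C\|g\|_2.$$
Thus $\|\psi\|_2\lesssim\|\varphi\|_2$ and $\|\psi\|_3\lesssim(1+j)\|\varphi\|_3$.

By (6) and $3\alpha>1$, the sum of the $2^j$ terms $\mathcal E$ at depth $j$ tends to zero as $j\to\infty$. Therefore
$$|\mathcal E_{s,t}(\varphi)|\lesssim\sum_{j\ge0}2^j\Big((2^{-j}h)^{3\alpha}\|\varphi\|_2+(1+j)(2^{-j}h)^{1+3\alpha}\|\varphi\|_3\Big),$$
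which proves the lemma. ∎

For probability measures put $d_2(\pi,\pi')=\sup_{\|\varphi\|_2\le1}\langle\pi-\pi',\varphi\rangle$. The next lemma is an inhomogeneous variant of the second-order Kantorovich–Rubinstein duality of Bołbotowski and Bouchitté [BB]. As in their work, the main point is that convexification preserves semiconcavity.

**Lemma 6.** *Suppose $d_2(\pi,\pi')\le\eta$, where $\eta>0$. There are random vectors $U\sim\pi$, $Y\sim\pi'$ and $M,N,\Delta$ such that*
$$Y=U+M+\Delta-N,\qquad\mathbb E[M\mid U]=0,\qquad\mathbb E[N\mid Y]=0,$$
$$\mathbb E\big(|M|^2+|N|^2+|\Delta|\wedge1\big)\le5\eta.$$

*Proof.* Let $\mathcal B$ be the set of 1-Lipschitz functions bounded by 1. It is convex, and compact for locally uniform convergence. Let $\mathcal K$ be the convex set of Borel probability kernels $k(x,dz)$ with mean zero and with second moments bounded in $x$. Define
$$\Phi(k,k';\psi)=\iint\big(\psi(x+z)+|z|^2\big)k(x,dz)\pi(dx)+\iint\big(-\psi(x+z)+|z|^2\big)k'(x,dz)\pi'(dx).$$
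This function is affine in $(k,k')$, and affine and continuous in $\psi$. Ky Fan's minimax theorem [Fa], which requires compactness on one side only, gives
$$\inf_{\mathcal K^2}\max_{\mathcal B}\Phi=\max_{\mathcal B}\inf_{\mathcal K^2}\Phi.$$

Put $S\psi(x)=\inf_\varrho\int(\psi(x+z)+|z|^2)\varrho(dz)$, where $\varrho$ ranges over centred measures in $\mathcal P_2$. The functions under this infimum are 1-Lipschitz in $x$, and nearly optimal $\varrho$ have second moment at most 3. Using kernels that are constant on small cubes, we obtain
$$\inf_{\mathcal K^2}\Phi=\langle\pi,S\psi\rangle-\langle\pi',\psi^+\rangle,\qquad\psi^+=-S(-\psi).$$

The operator $S$ is monotone, preserves $\mathcal B$, and satisfies $S\psi\le\psi$. Also, $S\psi(x)+|x|^2$ is convex, because it is the infimum of $\int(\psi+|\cdot|^2)$ over measures with mean $x$. Consequently $\psi^+\ge\psi$, and $\psi^+-|\cdot|^2$ is concave.

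Let $\varphi=S\psi^+$. Then $S\psi\le\varphi\le\psi^+$, and $\varphi+|\cdot|^2$ is convex. Moreover,
$$\varphi(x)-|x|^2=\inf_\varrho\int\big(\psi^+(x+z)-|x+z|^2+2|z|^2\big)\varrho(dz)$$
is concave. Thus $|D^2\varphi|\le2$ and $\|\varphi\|_2\le4$. Hence $\inf_{\mathcal K^2}\Phi\le\langle\pi-\pi',\varphi\rangle\le4\eta$.

Choose $k,k'$ with $\max_{\mathcal B}\Phi\le5\eta$. Let $(U,M)\sim\pi\otimes k$ and $(Y,N)\sim\pi'\otimes k'$. Couple $U+M$ and $Y+N$ optimally for the cost $|x-y|\wedge2$, glue the three couplings, and set $\Delta=(Y+N)-(U+M)$. By Kantorovich–Rubinstein duality,
$$\mathbb E\big(|M|^2+|N|^2+|\Delta|\wedge2\big)=\max_{\mathcal B}\Phi\le5\eta.\qquad∎$$

Now fix a grid $t_k=k\tau$. For grid points $s<t$, let $\mathcal T(s,t)$ consist of $[s,t]$ and all intervals obtained by repeatedly splitting at a grid point nearest the midpoint, down to single steps. Each child has between $1/3$ and $2/3$ of its parent's length. Hence

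$$\sum_{[u,v]\in\mathcal T(s,t)}(v-u)^\theta\lesssim_\theta h^\theta\qquad(\theta>1). \tag{8}$$

For a sequence $\zeta=(\zeta_k)$ in $\mathbb R^d$, define
$$Z^\zeta_{s,t}=\sum_{s\le t_k<t}\zeta_k,\qquad I^\zeta_{s,t}=\sum_{s\le t_k<t}\zeta_k\otimes W_{t_{k+1},t},$$
$$Q^\zeta_{s,t}=|Z^\zeta_{s,t}|^2+h^{-2\alpha}|I^\zeta_{s,t}|^2,\qquad V^\zeta_{s,t}=\sum_{[u,v]\in\mathcal T(s,t)}(v-u)^\alpha Q^\zeta_{u,v}.$$
We write $Df_s(x)(z\otimes w)=(Df_s(x)[z])w$.

**Lemma 7.** *Suppose $x_{t_{k+1}}=\Psi^0_{t_k,t_{k+1}}(x_{t_k})+\zeta_k$ for all $k$. Then*
$$x^\natural_{s,t}:=x_t-\Psi^0_{s,t}(x_s)-Z^\zeta_{s,t}-Df_s(x_s)I^\zeta_{s,t}$$
*satisfies $|x^\natural_{s,t}|\lesssim h^{3\alpha}+V^\zeta_{s,t}$, uniformly in $\tau$ and $\zeta$.*

*Proof.* We drop the superscript $\zeta$. The remainder $x^\natural$ vanishes on single steps. Let $u$ be the splitting point of $[s,t]$. Since $\delta I_{s,u,t}=Z_{s,u}\otimes W_{u,t}$,
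$$\begin{aligned}\delta x^\natural_{s,u,t}={}&\big(f_u(x_u)-f_s(x_s)-F_s(x_s)W_{s,u}-Df_s(x_s)[Z_{s,u}]\big)W_{u,t}\\&+\big(F_u(x_u)-F_s(x_s)\big)\mathbb W_{u,t}+\big(Df_u(x_u)-Df_s(x_s)\big)I_{u,t}.\end{aligned}$$

Put $P=|x^\natural_{s,u}|+h^{2\alpha}+Q_{s,u}+Q_{u,t}$, $\tilde x=x_u-x^\natural_{s,u}$ and $w=|x_{s,u}|\wedge1$. Then $|\tilde x-x_s|^2+w^2+|I_{s,u}|\lesssim P$. By (2) and Taylor's formula,
$$f_u(x_u)-f_s(x_u)=f'_s(x_s)W_{s,u}+O(h^{2\alpha}+wh^\alpha),$$
$$f_s(x_u)-f_s(x_s)=Df_s(x_s)[\tilde x-x_s]+O(|x^\natural_{s,u}|+|\tilde x-x_s|^2).$$
Since $\tilde x-x_s=f_s(x_s)W_{s,u}+Z_{s,u}+O(P)$, the first term of $\delta x^\natural$ is $O(h^\alpha P)$. The other two are bounded by $C(w+h^\alpha)(h^{2\alpha}+|I_{u,t}|)\lesssim h^\alpha P$. Therefore
$$|x^\natural_{s,t}|\le(1+Ch^\alpha)\big(|x^\natural_{s,u}|+|x^\natural_{u,t}|\big)+Ch^\alpha\big(h^{2\alpha}+Q_{s,u}+Q_{u,t}\big).$$
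Iterate down the tree. The products of the prefactors are bounded by $\prod_j(1+C(2/3)^{j\alpha})<\infty$, and (8) completes the proof. ∎

## 3. Proof of Theorem 1

### From the process to the equation

Assume (4) with $q=3$. In this part we need only boundedness of $b,\sigma,f,F$. We have $\mathbb E_s|X_{s,t}|^3\lesssim h^{3\alpha}$ and
$$\mathbb E_sX_{s,t}=f_s(X_s)W_{s,t}+F_s(X_s)\mathbb W_{s,t}+\mathbb E_s\int_s^tb_r(X_r)dr+O(h^{3\alpha}),$$
$$\mathbb E_sX_{s,t}^{\otimes2}=(f_s(X_s)W_{s,t})^{\otimes2}+\mathbb E_s\int_s^ta_r(X_r)dr+O(h^{3\alpha}).$$
Expand $\varphi(X_t)$ to second order around $X_s$ and take expectations. In the time integrals, evaluate the derivatives of $\varphi$ at $X_r$ instead of $X_s$; this costs $O(h^{1+\alpha}\|\nabla\varphi\|_2)$. Since $\mathbf W$ is weakly geometric, we obtain

$$|\mu^\natural_{s,t}(\varphi)|\lesssim h^{3\alpha}\|\nabla\varphi\|_2. \tag{9}$$

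This holds for $\varphi\in C_b^3$. If $X_0$ is integrable, it holds whenever $\nabla\varphi\in C_b^2$.

### From the equation to the process

Let $\mu$ be a solution. We work on $[0,1]$; the proof on a subinterval is identical. For a dyadic mesh $\tau$, put
$$\ell=\tau^{1/2-\alpha/4},\qquad\eta=\tau^{3\alpha-1}+\tau^{\alpha/4},\qquad\Psi_k=\Psi_{t_k,t_{k+1}},\qquad\pi_k=\big((\Psi_k)_\#\mu_{t_k}\big)^\ell.$$

**Step 1: a diffusion step.** Choose $r$ uniformly in $[t_k,t_{k+1}]$, then $y\sim\mu_r$, and independent standard Gaussians $G,G'$. Set
$$\bar Y=\Psi_{r,t_{k+1}}(y)+\ell G,\qquad\bar\xi=\tau b_r(y)+\sqrt\tau\,\sigma_r(y)G'.$$
Let $\Pi_k(x,\cdot)$ be the conditional law of $(r,y)$ given $\bar Y=x$.

Apply Lemma 5 on $[r,t_{k+1}]$ to $\varphi^\ell$, where $\varphi$ is Borel and $|\varphi|\le1$. It shows that $((\Psi_{r,t_{k+1}})_\#\mu_r)^\ell$ is within $C(\tau\ell^{-2}+\tau^2\ell^{-3})$ of $\mu^\ell_{t_{k+1}}$ in total variation. This holds for every $r\in[t_k,t_{k+1}]$, so

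$$\|\operatorname{Law}(\bar Y)-\pi_k\|_{\rm TV}\lesssim\tau^{\alpha/2}. \tag{10}$$

Now take $Y_k\sim\pi_k$, then $(r_k,y_k)\sim\Pi_k(Y_k,\cdot)$, and then a fresh standard Gaussian $G_k$. Define
$$\xi_k=\tau b_{r_k}(y_k)+\sqrt\tau\,\sigma_{r_k}(y_k)G_k,\qquad\nu_{k+1}=\operatorname{Law}(Y_k+\xi_k),\qquad\nu_0=\mu_0^\ell.$$

Let $\|\varphi\|_2\le1$. The function $x\mapsto\mathbb E[\varphi(x+\xi_k)-\varphi(x)\mid Y_k=x]$ is bounded by $C\tau$. So (10) gives
$$\langle\nu_{k+1},\varphi\rangle=\langle\mu_{t_k},\varphi^\ell\circ\Psi_k\rangle+\mathbb E[\varphi(\bar Y+\bar\xi)-\varphi(\bar Y)]+O(\tau^{1+\alpha/2}).$$
Integrating out $G$ replaces $\varphi$ by $\varphi^\ell$, and $\|\varphi^\ell\|_3\lesssim1/\ell$. By Taylor's formula, the last expectation equals $\mathcal L_{t_k,t_{k+1}}(\varphi^\ell)+O(\tau^{3/2}/\ell)$. Lemma 5 now yields

$$d_2(\nu_k,\mu_{t_k}^\ell)\lesssim\tau\eta\qquad\text{for all }k. \tag{11}$$

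**Step 2: correcting the law.** Fix $y$ and put $v=\Psi_k(y+\ell G)-\Psi_k(y)-\ell G$. By (5), $|v|\lesssim\tau^\alpha\ell|G|$ and $|\mathbb Ev|\lesssim\tau^\alpha\ell^2$. For $\|\varphi\|_2\le1$,
$$\varphi(\Psi_k(y+\ell G))-\varphi(\Psi_k(y)+\ell G)=\nabla\varphi(\Psi_k(y))\cdot v+O\big(|v|(\ell|G|+|v|)\big).$$
The expectation of this difference is $O(\tau^\alpha\ell^2)=O(\tau^{1+\alpha/2})$. Together with (11) and $\|\varphi\circ\Psi_k\|_2\lesssim1$, this gives
$$d_2\big((\Psi_k)_\#\nu_k,\pi_k\big)\lesssim\tau\eta.$$

Construct a Markov chain as follows, starting from $X^\tau_0\sim\nu_0$.

1. Given $X^\tau_{t_k}\sim\nu_k$, set $U_k=\Psi_k(X^\tau_{t_k})$.
2. Sample $(M_k,\Delta_k,N_k,Y_k)$ from the coupling of Lemma 6 for $(\Psi_k)_\#\nu_k$ and $\pi_k$, conditionally on $U=U_k$.
3. Sample $\xi_k$ from $Y_k$ as in Step 1, and set $X^\tau_{t_{k+1}}=Y_k+\xi_k\sim\nu_{k+1}$.

Absorb the error $(\Psi_k-\Psi^0_{t_k,t_{k+1}})(X^\tau_{t_k})=O(\tau^{3\alpha})$ into $\Delta_k$. With $e_k=M_k+\Delta_k-N_k$, we then have

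$$X^\tau_{t_{k+1}}=\Psi^0_{t_k,t_{k+1}}(X^\tau_{t_k})+\xi_k+e_k,\qquad\mathbb E\big(|M_k|^2+|N_k|^2+|\Delta_k|\wedge1\big)\lesssim\tau\eta. \tag{12}$$

The $M_k$ are martingale differences. Everything sampled after $Y_k$ is conditionally independent of $N_k$ given $Y_k$, and $\mathbb E[N_k\mid Y_k]=0$. Consequently

$$\mathbb E[M_j\otimes M_k]=\mathbb E[N_j\otimes N_k]=0\qquad(j\ne k). \tag{13}$$

**Step 3: estimates.** Let $\mathbb E_s$ denote conditioning on everything sampled up to $X^\tau_s$. Each $\xi_k$ is an $O(\tau)$ term plus a martingale difference whose conditional $L^q$ norm is $O(\sqrt\tau)$. Since $W$ is deterministic, Burkholder's inequality and (8) give
$$(\mathbb E_s|Z^\xi_{s,t}|^q)^{1/q}\lesssim h^{1/2},\qquad(\mathbb E_s|I^\xi_{s,t}|^q)^{1/q}\lesssim h^{1/2+\alpha},$$
$$|\mathbb E_sI^\xi_{s,t}|+(\mathbb E_s|V^\xi_{s,t}|^q)^{1/q}\lesssim h^{1+\alpha}.$$

Let $A=\{\sum_k|\Delta_k|\le1\}$. By (12), $\mathbb P(A^c)\lesssim\eta$. On $A$, the square of any partial sum of the $|\Delta_k|$ is at most the corresponding sum of the $|\Delta_k|\wedge1$. With (13), this gives $\mathbb E[1_AQ^e_{s,t}]\lesssim\eta h$. By (8), $\mathbb E[1_AV^e_{s,t}]\lesssim\eta$.

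Apply Lemma 7 with $\zeta=\xi+e$. Since $V^\zeta\le2V^\xi+2V^e$, its remainder splits as $x^\natural=x^1+x^2$, where $|x^1|\lesssim h^{3\alpha}+V^\xi$ and $|x^2|\lesssim V^e$. Thus

$$X^\tau_t-\Psi^0_{s,t}(X^\tau_s)-Z^\xi_{s,t}=\underbrace{Df_s(X^\tau_s)I^\xi_{s,t}+x^1_{s,t}}_{\tilde J_{s,t}}+\underbrace{Z^e_{s,t}+Df_s(X^\tau_s)I^e_{s,t}+x^2_{s,t}}_{\hat J_{s,t}}. \tag{14}$$

Here $\tilde J$ satisfies (4) uniformly in $\tau$, and $\mathbb E(|\hat J_{s,t}|\wedge1)\lesssim\eta^{1/2}$. In particular,

$$\mathbb E(|X^\tau_{s,t}|\wedge1)\lesssim h^\alpha+\eta^{1/2}. \tag{15}$$

**Step 4: the limit.** Set $Z^\tau_t=Z^\xi_{0,t}$ and $B^\tau_t=\sqrt\tau\sum_{t_k<t}G_k$. At each dyadic time $t$, (11) gives $\operatorname{Law}(X^\tau_t)\to\mu_t$, while $Z^\tau_t$ and $B^\tau_t$ have bounded moments. Along a subsequence, all finite-dimensional distributions at dyadic times therefore converge. Call the limit $(X,Z,B)$, and put $J_{s,t}=X_t-\Psi^0_{s,t}(X_s)-Z_{s,t}$.

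By (14), $\tilde J_{s,t}$ converges in law to $J_{s,t}$, jointly with the coordinates. It is also bounded in every $L^q$. Let $H\ge0$ be a bounded continuous function of finitely many coordinates up to time $s$. Then
$$\mathbb E[H|J_{s,t}|^q]\le C_q^qh^{2\alpha q}\,\mathbb EH,\qquad|\mathbb E[HJ_{s,t}]|\le Ch^{3\alpha}\,\mathbb EH.$$
So $J$ satisfies (4) at dyadic times. Likewise, $B_{s,t}$ is centred Gaussian with covariance $h\,\mathrm{Id}$ and is independent of the past, and $\mathbb E|Z_{s,t}|^q\lesssim h^{q/2}$.

Kolmogorov's criterion extends $(X,Z,B)$ continuously to $[0,1]$. By weak continuity, $\operatorname{Law}(X_t)=\mu_t$ for all $t$. Approximate $s$ by larger dyadic times and $t$ by dyadic times. This shows that, in the usual augmentation of the filtration of $(X,Z,B)$, the process $B$ is a Brownian motion and $J$ satisfies (4) at all times.

**Step 5: identifying $Z$.** Given $\varepsilon>0$, choose bounded Lipschitz functions $\tilde b,\tilde\sigma$ of $(t,x)$ within $\varepsilon$ of $b,\sigma$ in $L^2(\mu_r(dx)\,dr)$. By (10),
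$$\limsup_{\tau\to0}\sum_k\tau\,\mathbb E\big[(|b-\tilde b|^2+|\sigma-\tilde\sigma|^2)(r_k,y_k)\big]\le2\varepsilon^2.$$
We have $|\bar Y-y|\lesssim\tau^\alpha+\ell|G|$ and $X^\tau_{t_{k+1}}=Y_k+\xi_k$. So (10) also gives $\sup_k\mathbb E(|y_k-X^\tau_{t_{k+1}}|\wedge1)\to0$.

Fix a dyadic $t$ and a dyadic partition $(s_j)$ of $[0,t]$ with mesh $l$. Use these two facts, (15), and the orthogonality of martingale differences, and then let $\tau\to0$. We get
$$\mathbb E\Big|Z_t-\sum_j\big(\tilde b_{s_j}(X_{s_j})(s_{j+1}-s_j)+\tilde\sigma_{s_j}(X_{s_j})B_{s_j,s_{j+1}}\big)\Big|^2\le C\varepsilon^2+C_\varepsilon l^\alpha.$$
Let $l\to0$ and then $\varepsilon\to0$. Since $\operatorname{Law}(X_r)=\mu_r$, the Itô isometry yields
$$Z_t=\int_0^tb_r(X_r)\,dr+\int_0^t\sigma_r(X_r)\,dB_r.$$
Thus $X$ is a weak solution. The constants in (4) come from Step 3 and have the stated dependence. ∎

## 4. The nonlinear equation

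Assume (H), and fix a solution $\mu$ of (1). Constants may now depend on the constant $K$ in (3). We abbreviate the frozen coefficients to $f_t,f'_t$, and set
$$\Lambda_{s,t}=\sup\{|\mu^\natural_{s,t}(\varphi)|:\|\nabla\varphi\|_2\le1\}.$$
This is finite, because $\mu_s$ and $\mu_t$ have first moments. Condition 1 of Theorem 2 says that $\Lambda_{s,t}\lesssim h^{3\alpha}$.

We repeatedly use the following fact, which follows by bisection.

**(B)** If $G_{s,t}=o(h)$ uniformly and $|\delta G_{s,u,t}|\le Ah^\theta$ with $\theta>1$, then $|G_{s,t}|\le C_\theta Ah^\theta$.

**Lemma 8.** *For $s\le u\le t$,*

$$\mathcal W_1(\mu_s,\mu_t)+\|f_{s,t}\|_1+\|f'_{s,t}\|_0\lesssim h^\alpha+\Lambda_{s,t},\qquad\|f^\#_{s,t}\|_0\lesssim h^{2\alpha}+\Lambda_{s,t}, \tag{16}$$

$$|\delta\mu^\natural_{s,u,t}(\varphi)|\lesssim h^{3\alpha}\|\nabla\varphi\|_2+h^\alpha\Lambda_{s,u}\langle\mu_u,|\nabla\varphi|+|D^2\varphi|\rangle. \tag{17}$$

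*Proof.* Put $\mathcal R_{s,t}(\psi)=\langle\mu_{s,t},\psi\rangle-\langle\mu_s,\Gamma_s\psi\rangle W_{s,t}$. Applying (3) to $\psi^\varepsilon$ with $\varepsilon=h^\alpha$ gives the first bound below. Applying that bound to $\psi^\varepsilon$ gives the second:

$$|\mathcal R_{s,t}(\psi)|\lesssim h^{2\alpha}\|\psi\|_2,\qquad|\langle\mu_{s,t},\psi\rangle|\lesssim h^\alpha\|\psi\|_1. \tag{18}$$

For unbounded Lipschitz $\psi$, write $\psi=\psi^1+(\psi-\psi^1)$, where $\psi^1$ is the mollification at scale one. We have $\|\nabla\psi^1\|_2\lesssim\|\nabla\psi\|_0$, and $\|\psi-\psi^1\|_k\lesssim\|\nabla\psi\|_{k-1}$ for $k=1,2$. Hence

$$\mathcal W_1(\mu_s,\mu_t)\lesssim h^\alpha+\Lambda_{s,t},\qquad|\mathcal R_{s,t}(\psi)|\lesssim(h^{2\alpha}+\Lambda_{s,t})\|\nabla\psi\|_1. \tag{19}$$

The first part of (16) now follows from (H).

For the second part, let $g$ be a component of $f(s,x,\cdot)$. For square integrable $U_0,U_1$ and $U_r=(1-r)U_0+rU_1$,

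$$g(\operatorname{Law}U_1)-g(\operatorname{Law}U_0)=\int_0^1\mathbb E\big[\partial_\mu g(\operatorname{Law}U_r)(U_r)\cdot(U_1-U_0)\big]dr. \tag{20}$$

Use (20) to move the atom in $(1-\varepsilon)\mu_s+\varepsilon\delta_v$ around a triangle. Dividing by $\varepsilon$ and letting $\varepsilon\to0$ shows that $\partial_\mu g(\mu_s)$ has zero circulation. Thus $\partial_\mu g(\mu_s)=\nabla\psi$ for some $\psi$ with $\|\nabla\psi\|_1\lesssim1$.

Next apply (20) to a $\mathcal W_1$-optimal coupling of $\mu_s$ and $\mu_t$, and replace $\operatorname{Law}U_r$ by $\mu_s$. With $w=\mathcal W_1(\mu_s,\mu_t)$, this gives
$$|g(\mu_t)-g(\mu_s)-\langle\mu_{s,t},\psi\rangle|\lesssim w(w\wedge1)\lesssim h^{2\alpha}+\Lambda_{s,t}.$$
Also, by (H),
$$f(t,x,\mu_t)-f(s,x,\mu_t)=f'(s,x,\mu_s)W_{s,t}+O(h^{2\alpha}+h^\alpha w).$$
These two estimates and (19) bound $f^\#$ as claimed.

Finally, Chen's relation gives $\delta\mu^\natural_{s,u,t}(\varphi)=A_1W_{u,t}+A_2\mathbb W_{u,t}$, where
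$$\begin{aligned}A_1&=\langle\mu_u,\Gamma_u\varphi\rangle-\langle\mu_s,\Gamma_s\varphi\rangle-\langle\mu_s,\Gamma^{(2)}_s\varphi\rangle W_{s,u}\\&=\mathcal R_{s,u}(\Gamma_s\varphi)+\langle\mu_{s,u},\nabla\varphi\cdot f'_s\rangle W_{s,u}+\langle\mu_u,\nabla\varphi\cdot f^\#_{s,u}\rangle,\\ A_2&=\langle\mu_{s,u},\Gamma^{(2)}_s\varphi\rangle+\langle\mu_u,(\Gamma^{(2)}_u-\Gamma^{(2)}_s)\varphi\rangle.\end{aligned}$$
By (16) and (18), for $i=1,2$,

$$|A_i|\lesssim(u-s)^{(3-i)\alpha}\|\nabla\varphi\|_2+\Lambda_{s,u}\langle\mu_u,|\nabla\varphi|+|D^2\varphi|\rangle. \tag{21}$$

This proves (17). ∎

The equivalences in Theorem 2 now follow: $1\Rightarrow2$ by (16), $2\Rightarrow3$ by Theorem 1, and $3\Rightarrow1$ by (9). If the original $f,f'$ do not depend on the measure, the frozen field is controlled by (H). The remaining assertions need two more lemmas.

**Lemma 9.** *Let $p=3$, or let $p=2$ and $\alpha>\alpha_*$. If the $p$-th moments of $\mu_t$ are bounded on a compact interval, then $\mu$ is regular on that interval.*

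*Proof.* Call $\rho>0$ *admissible* if $\Lambda_{s,t}\lesssim h^\rho$ on the interval.

Let $\|\nabla\varphi\|_2\le1$. Since $\mu^\natural$ vanishes on constants, we may assume $\varphi(0)=0$. A smooth dyadic partition of unity gives $\varphi=\sum_R\varphi_R$, with $R=1,2,4,\dots$. Here $\varphi_R$ is supported in $\{R/2\le|x|\le2R\}$ for $R>1$, and
$$\|\varphi_R\|_3\lesssim R,\qquad\|\nabla\varphi_R\|_2\lesssim1.$$
The partial sums belong to $C_b^3$, and their gradients are bounded in $C_b^2$. By dominated convergence, $\mu^\natural(\varphi)=\sum_R\mu^\natural(\varphi_R)$.

*It suffices to find an admissible $\rho>1-\alpha$.* Indeed, apply (17) and (B) to the partial sums and pass to the limit. This shows that $\min(3\alpha,\alpha+\rho)>1$ is admissible. A second application shows that $3\alpha$ is admissible.

By (3) and the moment bound,

$$|\mu^\natural_{s,t}(\varphi_R)|\lesssim\min(Rh^{3\alpha},R^{1-p}). \tag{22}$$

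Summing over $R$ shows that $3\alpha(p-1)/p$ is admissible. For $p=3$ this exponent is $2\alpha>1-\alpha$, and we are done.

Now let $p=2$, and let $\rho\le1-\alpha$ be admissible. By (3), (17) and Chebyshev's inequality, for $\theta\in[0,1]$,
$$|\delta\mu^\natural_{s,u,t}(\varphi_R)|\lesssim h^{3\alpha}+\min(Rh^{3\alpha},R^{-2}h^{\alpha+\rho})\le h^{3\alpha}+R^{1-3\theta}h^{3\alpha-\theta(2\alpha-\rho)}.$$
Choose
$$0\le\theta<\bar\theta(\rho):=\min\Big(\frac13,\frac{3\alpha-1}{2\alpha-\rho}\Big).$$
Both exponents of $h$ then exceed 1, so (B) gives $|\mu^\natural_{s,t}(\varphi_R)|\lesssim R^{1-3\theta}h$. Together with (22),
$$\Lambda_{s,t}\lesssim\sum_R\min(R^{1-3\theta}h,R^{-1})\lesssim h^{1/(2-3\theta)}.$$

Suppose that the supremum $\bar\rho$ of the admissible exponents is at most $1-\alpha$. By continuity of $\bar\theta$, we have $\bar\rho\,(2-3\bar\theta(\bar\rho))\ge1$. Since $\bar\rho<1$, this excludes $\bar\theta(\bar\rho)=1/3$. Substituting the other value of $\bar\theta$ gives
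$$2\bar\rho^2-(4-5\alpha)\bar\rho+2\alpha\le0.$$
The discriminant of this quadratic is $25\alpha^2-56\alpha+16$, which is negative for $\alpha\in(\alpha_*,1/2]$. This is a contradiction. ∎

**Lemma 10.** *For each $p\ge2$ there is a constant $C_p$ such that $\mathcal W_p(\mu_s,\mu_t)\le C_p$ whenever $\mu$ is regular on $[s,t]$.*

*Proof.* On such an interval, let $\Lambda^*<\infty$ be the supremum of $\Lambda_{u,v}/(v-u)^{3\alpha}$ over $0<v-u\le h_0$. By (17) and (B),
$$\Lambda^*\le C(1+h_0^\alpha\Lambda^*),$$
with $C$ independent of the interval and of $h_0$. Choose $h_0$ with $Ch_0^\alpha\le1/2$. Then $\Lambda^*\le2C$.

By (16), the frozen field satisfies (2) with constants independent of the interval. For increments longer than $h_0$, this follows from boundedness. Theorem 1 and (4) now give the claim. ∎

**End of the proof of Theorem 2.** Take $p=2$ if $\alpha>\alpha_*$, or $p=3$ if $\mu$ takes values in $\mathcal P_3$. The function $m(t)=\langle\mu_t,|x|^p\rangle^{1/p}$ is finite and lower semicontinuous. By Lemma 9, it suffices to show that $m$ is bounded.

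Let $\Sigma$ be the closed set of times near which $m$ is unbounded, and suppose that $\Sigma\ne\emptyset$. By Baire's theorem, there are a relatively open interval $I$ meeting $\Sigma$ and a constant $C'$ such that $m\le C'$ on $I\cap\Sigma$.

Given $r\in I\setminus\Sigma$, choose $s\in I\cap\Sigma$ with no point of $\Sigma$ strictly between $s$ and $r$. For $s'$ strictly between them, $m$ is bounded on the closed interval with endpoints $s'$ and $r$. Lemmas 9 and 10 give $\mathcal W_p(\mu_{s'},\mu_r)\le C_p$.

Let $s'\to s$. Weak lower semicontinuity of $\mathcal W_p$ gives $m(r)\le m(s)+C_p\le C'+C_p$. Thus $m$ is bounded on $I$, which contradicts $I\cap\Sigma\ne\emptyset$. So $\Sigma$ is empty, and $m$ is bounded by compactness. ∎

**Proof of Theorem 3.** We use [FHL25, Theorem 3.10], in the form given in [BFS, Theorem 3.6 and Remark 3.5]. Under (H) and (W), it states the following.

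> On a complete Polish stochastic basis with a Brownian motion, let $X_0\in L^2(\mathcal F_0)$. There is exactly one continuous adapted process $X$ starting from $X_0$ with these two properties, the coefficients being frozen along its law. First, (4) holds with $q=p$. Second, $(Y_t,Y'_t)=(f_t(X_t),F_t(X_t))$ satisfies
> $$(\mathbb E_s|Y_{s,t}|^p)^{1/p}+(\mathbb E_s|Y'_{s,t}|^p)^{1/p}\lesssim h^\alpha,\qquad|\mathbb E_s(Y_{s,t}-Y'_sW_{s,t})|\lesssim h^{2\alpha}. \tag{23}$$

By (9), the marginal flow of this process is a regular solution. The additional condition (ii) in [BFS, Definition 4.1] follows from (21).

For uniqueness, let $\mu^1,\mu^2$ be regular solutions starting from $\nu$. Theorem 2 provides weak solutions $(X^i,B^i)$ with these marginals. By the tower property we may use their natural filtrations.

We glue them by the Yamada–Watanabe construction; see [Hu] for its use with rough SDEs. Let $P^i(x,w;\cdot)$ be the conditional law of $X^i$ given $(X^i_0,B^i)=(x,w)$. On the canonical space, take $(X_0,B)\sim\nu\otimes\text{Wiener}$. Let $X^1,X^2$ be conditionally independent, with laws $P^i(X_0,B;\cdot)$.

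Suppose that the event $A$ depends only on a path up to time $s$. Then $P^2(X_0,B;A)$ is almost surely a function of $X_0$ and $B|_{[0,s]}$, because later Brownian increments are independent of the past. For any integrable functional $H$ of $(X^1,B)$, and any bounded functional $H_s$ of their past up to time $s$,
$$\mathbb E[HH_s1_A(X^2)]=\mathbb E[HH_sP^2(X_0,B;A)].$$
Hence conditioning $H$ on the joint past is the same as conditioning it on the past of $(X^1,B)$. The same holds with the indices exchanged.

Thus $B$ is a Brownian motion and both processes satisfy (4) in the joint filtration. By continuity, this remains true in its usual augmentation.

Both frozen fields are controlled. For each process, therefore, $|Y_{s,t}|+|Y'_{s,t}|\lesssim|X_{s,t}|+h^\alpha$ and
$$Y_{s,t}-Y'_sW_{s,t}=Df_s(X_s)[X_{s,t}-Y_sW_{s,t}]+O(|X_{s,t}|^2+h^{2\alpha}).$$
So (4) implies (23). The quoted theorem gives $X^1=X^2$, and hence $\mu^1=\mu^2$. The last assertion of Theorem 3 follows from Theorem 2. ∎

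## 5. Proof of Theorem 4

We place infinitely many widely spread bumps of mass far from one another. The displacement of each bump drives the preceding one. Bounded test functions respond only weakly to the motion of a wide bump, so an irregular motion can satisfy (3). Throughout, we identify $\mathbb R^2$ with $\mathbb C$.

**Step 1: parameters and the driver.** Let $\lambda=6/(2-5\alpha)$, so that $\lambda>18$. The assumption $\alpha<\alpha_*$ gives $12(3\alpha-1)<(2-5\alpha)^2$. Hence
$$(3\alpha-1)\lambda^2-(2-5\alpha)\lambda+3<0,\qquad\text{that is,}\qquad\frac{\lambda(1+\lambda)}{(1-\alpha)\lambda-1}<\frac{3+\lambda}{2\alpha}.$$
Choose $c$ strictly between the last two numbers. Then

$$c/\lambda+1+\lambda<(1-\alpha)c,\qquad2\alpha c<3+\lambda,\qquad c<2\lambda. \tag{24}$$

For a large number $R_0$, put $R_k=R_0^{\lambda^k}$ and $\omega_k=R_k^c$, for $k\ge0$. For $k\ge1$, define
$$\Omega_k=\sum_{j<k}\omega_j\le2\omega_{k-1},\qquad m_k=2^{-k}R_k^{-2},$$
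$$\kappa_k=\frac{m_{k+1}R_{k+1}}{R_k}=2^{-k-1}R_k^{-1-\lambda},\qquad\beta_k=-\frac{\Omega_k}{\kappa_k\omega_k}.$$
We have $|\beta_k|\omega_k^\alpha\le2^{k+2}R_k^{c/\lambda+1+\lambda-(1-\alpha)c}$. By (24), $\sum_k|\beta_k|\omega_k^\alpha\le1$ when $R_0$ is large. Therefore
$$W=\sum_{k\ge1}W^k,\qquad W^k_t=\beta_ke^{i\omega_kt},$$
has $\alpha$-Hölder seminorm at most 2. By [LV], every $\alpha$-Hölder path with $\alpha\in(1/3,1/2)$ has a weakly geometric $\alpha$-Hölder lift. Fix such a lift of $W$.

The paths $u_k(t)=e^{-i\Omega_kt}$ satisfy

$$\dot u_k=\kappa_ku_{k+1}\dot W^k. \tag{25}$$

**Step 2: a nonzero solution of $dy_k=\kappa_ky_{k+1}\,dW$ starting from zero.** Let $\mathcal D$ be the Banach space of pairs $(y,y')$ of complex paths with finite norm
$$|y|_\infty+|y'|_\infty+[y']_\alpha+\sup_{s<t}h^{-2\alpha}|y_{s,t}-y'_sW_{s,t}|.$$
The sewing lemma [FH, Lemma 4.2] defines $\int y\,dW$ by
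$$\Big|\int_s^ty\,dW-y_sW_{s,t}-\tfrac12y'_s(W_{s,t})^2\Big|\lesssim\|(y,y')\|_{\mathcal D}\,h^{3\alpha}.$$
The operator $\mathcal I(y,y')=(\int_0^\cdot y\,dW,\,y)$ is bounded on $\mathcal D$, with a bound depending only on $\alpha$.

We claim that the pairs $\mathbf e_k=\kappa_k\mathcal I(u_{k+1},0)-(u_k,0)$ are bounded in $\mathcal D$. The first component of $\mathbf e_k$ starts at $-1$. The second is $\kappa_ku_{k+1}$, whose $\alpha$-Hölder norm is $O(\kappa_k\omega_k^\alpha)=O(1)$. By (25), the remainder of $\mathbf e_k$ is
$$\kappa_k\int_s^t(u_{k+1})_{s,r}\,dW^{<k}_r+\kappa_k\int_s^t(u_{k+1})_{s,r}\,dW^{>k}_r-\kappa_ku_{k+1}(s)W^k_{s,t},$$
where $W^{<k}=\sum_{j<k}W^j$ and $W^{>k}=\sum_{j>k}W^j$.

We have $|\dot W^{<k}|\le\omega_{k-1}$ and $|W^{>k}|\le\omega_{k+1}^{-\alpha}$. Integrating the second term by parts, we bound the three terms by constant multiples of
$$\kappa_k\omega_{k-1}h,\qquad\omega_k\omega_{k+1}^{-\alpha}h,\qquad\omega_{k-1}\omega_k^{2\alpha-1}h^{2\alpha}.$$
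Each is at most $h^{2\alpha}$, because $c/\lambda<2$, $\alpha\lambda>1$ and $1/\lambda+2\alpha<1$. This proves the claim.

For $R_0$ large, $\sup_k\kappa_k\|\mathcal I\|\le1/2$. A Neumann series then gives a bounded sequence $(\mathbf w_k)$ in $\mathcal D$ with $\mathbf w_k=\kappa_k\mathcal I\mathbf w_{k+1}+\mathbf e_k$. The pairs $(y_k,y'_k)=(u_k,0)+\mathbf w_k$ satisfy

$$y_k=\kappa_k\int_0^\cdot y_{k+1}\,dW,\qquad y'_k=\kappa_ky_{k+1}, \tag{26}$$

$$|y_k|_\infty\lesssim1,\qquad[y_k]_\alpha\lesssim\omega_{k-1}^\alpha,\qquad\|(y_k,y'_k)\|_{\mathcal D}\lesssim\omega_{k-1}^{2\alpha}. \tag{27}$$

Since $\|(u_k,0)\|_{\mathcal D}\to\infty$ while $(\mathbf w_k)$ is bounded, the paths $y_k$ do not all vanish. Multiplying all the pairs by one small constant, we may assume that $|y_k|\le1$.

**Step 3: the coefficient and the two curves.** Let $\chi$ be smooth, equal to 1 on $\{|z|\le3\}$ and supported in $\{|z|\le4\}$. Set
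$$\chi_k(x)=\chi(x/R_k-10),\qquad\psi_k(x)=(x-10R_k)\chi_k(x),\qquad\vartheta(z)=z\chi(z),$$
$$f(x,\mu)w=\sum_{k\ge1}\chi_k(x)\,\vartheta(\langle\mu,\psi_{k+1}\rangle)\,w,\qquad w\in\mathbb C.$$
The supports of the $\chi_k$ are disjoint. Each derivative of $\psi_k$ of positive order is bounded uniformly in $k$. So $f$ and all its spatial and Lions derivatives are bounded. In particular, Assumptions 4.4 and 4.8 of [BFS] hold.

Let $U$ be a centred random variable with a smooth density supported in the unit disc. Define
$$\mu_t=\Big(1-\sum_{k\ge1}m_k\Big)\delta_0+\sum_{k\ge1}m_k\operatorname{Law}\big(R_k(10+U+y_k(t))\big).$$
Since $m_kR_k^2=2^{-k}$, this is a $\mathcal W_2$-continuous curve in $\mathcal P_2$. By (24) and (27),
$$\mathcal W_1(\mu_s,\mu_t)\lesssim\sum_k2^{-k}R_k^{\alpha c/\lambda-1}h^\alpha\lesssim h^\alpha,$$
which is Condition 1 of [BFS].

We have $\langle\mu_t,\psi_k\rangle=m_kR_ky_k(t)$. Thus $\mu$ is not constant, and $f(\cdot,\mu_0)=0$. The constant curve $t\mapsto\mu_0$ is therefore a solution. It remains to show that $\mu$ is a solution too.

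**Step 4: verification.** The frozen coefficients of $\mu$ vanish near the origin. Near the $k$-th bump they are constant in $x$:
$$f_tw=R_k\kappa_ky_{k+1}(t)\,w,\qquad F_t(v\otimes w)=R_k\kappa_ky'_{k+1}(t)\,vw.$$

For $\varphi\in C_b^3$, put $g_k(y)=\mathbb E\varphi(R_k(10+U+y))$. Differentiating the density of $U$ gives $\|g_k\|_3\lesssim\|\varphi\|_0$, uniformly in $k$. The $k$-th bump contributes $m_kg_k(y_k(t))$ to $\langle\mu_t,\varphi\rangle$. Its contributions to $\langle\mu_t,\Gamma_t\varphi\rangle$ and $\langle\mu_t,\Gamma^{(2)}_t\varphi\rangle$ are
$$A^kw=m_k\kappa_k\nabla g_k(y_k)\cdot(y_{k+1}w),$$
$$(A^k)'(v\otimes w)=m_k\kappa_k\Big(D^2g_k(y_k)[y'_kv,\,y_{k+1}w]+\nabla g_k(y_k)\cdot(y'_{k+1}vw)\Big).$$
By (27), Taylor's formula and the product rule,

$$|(A^k)'_{s,t}|\lesssim c_kh^\alpha\|\varphi\|_0,\qquad|A^k_{s,t}-(A^k)'_sW_{s,t}|\lesssim c_kh^{2\alpha}\|\varphi\|_0, \tag{28}$$

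where, by (24),
$$c_k=m_k\kappa_k\omega_k^{2\alpha}\le2^{-k}R_k^{2\alpha c-3-\lambda}\le2^{-k}.$$
Summing (28) over $k$ gives condition (ii) of [BFS, Definition 4.1].

The bilinear form $(A^k)'$ is symmetric. So for each fixed $k$, (26) and Taylor's formula give
$$m_k\big(g_k(y_k(t))-g_k(y_k(s))\big)-A^k_sW_{s,t}-(A^k)'_s\mathbb W_{s,t}=O(h^{3\alpha}),$$
with a constant that may depend on $k$. By (28), Chen's relation and (B), this constant can be taken to be $Cc_k\|\varphi\|_0$. Summing over $k$ gives (3), and with it condition (iii) of [BFS, Definition 4.1]. Condition (i) is trivial, since $b=\sigma=0$. ∎
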